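\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{customthm}{Theorem}
\renewcommand{\thecustomthm}{\Alph{customthm}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Bs}{\mathscr{B}}
\renewcommand{\H}{\mathrm{H}}
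\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Trd}{Trd}

\title{Homogeneous spaces with connected stabilizers\\ over $p$-adic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the function field of a curve over a $p$-adic field. Linh proved that the reciprocity obstruction in degree $3$ controls the local-global principle and weak approximation for homogeneous spaces of $\SL_{n,K}$ whose stabilizers are of multiplicative type modulo their unipotent radical. We extend both theorems to stabilizers with a semisimple part, and we determine which Dynkin types may be allowed in it. For $p\ge5$ these are exactly $B_n$ ($n\ge2$), $C_{2m}$, $D_{2m}$ ($m\ge3$) and the five exceptional types. For each other type both statements fail over every $K$, so Borovoi's theorem on connected stabilizers has no unrestricted analogue. The same classification holds for $p=2,3$, except that the types $D_{2m}$ for $p=2$ and $E_6$ for $p=3$ are left open.
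\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context of the problem}

Fix a finite extension $k$ of $\Q_p$ and a smooth projective geometrically integral $k$-curve $\Omega$, with function field $K$. Each closed point $v\in\Omega$ gives a completion $K_v$. For a smooth $K$-variety $X$, one asks whether points over all the $K_v$ force a rational point, and which families of local points are limits of rational points. The field $K$ has cohomological dimension $3$, and the Brauer--Manin obstruction is replaced by a \emph{reciprocity obstruction} coming from $\H^3(K(X),\QZ(2))$.

Over a number field, Borovoi \cite{Bor96} proved that the Brauer--Manin obstruction answers both questions for homogeneous spaces with connected stabilizers. Analogues over some fields of cohomological dimension $2$ are given in \cite{ILA21,GL26}. Over $K$, torsors under tori were treated by Harari, Scheiderer and Szamuely \cite{HS16,HSS15}, and weak approximation for certain reductive groups by Tian \cite{Tia21}. For homogeneous spaces of $\SL_n$, the most general result known to us is due to Linh \cite{Lin24}: the unramified reciprocity obstruction is the only one, for both questions, when the geometric stabilizers are extensions of a group of multiplicative type by a unipotent group. Zhang \cite{Zha} gave another proof of the approximation statement for toric stabilizers and studied strong approximation. Tian \cite{Tia26} has recently compared the various cohomological obstructions.

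In Borovoi's method the semisimple part of the stabilizer causes no trouble, since over a totally imaginary number field simply connected groups have no non-trivial torsors and no non-neutral gerbes. Both facts are false over $K$. We show that the fate of Borovoi's theorem then depends on the Dynkin type.

\subsection{Statement of the main results}

For a linear algebraic group $\ol H$, let $\ol H^{\red}$ be its quotient by the unipotent radical, and let $\ol H^{\sss}$ be the derived group of the identity component of $\ol H^{\red}$. We call $\ol H$ \emph{quasi-connected} if $\ol H^{\red}$ is generated by $\ol H^{\sss}$ and the centre of $\ol H^{\red}$. Connected groups are quasi-connected. The groups treated in \cite{Lin24} are the quasi-connected groups with $\ol H^{\sss}=1$. We call \emph{admissible} the Dynkin types
\[
B_n\ (n\ge2),\qquad C_{2m}\ (m\ge1),\qquad D_{2m}\ (m\ge3),\qquad E_6,\ E_7,\ E_8,\ F_4,\ G_2,
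\]
and we consider the following condition on a semisimple group.
\begin{equation}\label{star}
\parbox{0.85\textwidth}{\em All its geometric simple factors have admissible type. None has type $D_{2m}$ if $p=2$, and none has type $E_6$ if $p=3$.}\tag{$\star$}
\end{equation}
For a finite set $S$ of closed points, $\Bs_S(X)$ denotes the group of degree $3$ classes on $X$ that are constant at the places outside $S$ (see paragraph \ref{sub:rec}).

\begin{customthm}[paragraph \ref{sub:proofA}]\label{A}
Let $X$ be a homogeneous space of $\SL_{n,K}$ with quasi-connected geometric stabilizer $\ol H$ such that $\ol H^{\sss}$ satisfies \eqref{star}. Let $S$ be a finite, possibly empty, set of closed points of $\Omega$, and let $(P_v)\in\prod_vX(K_v)$.
\begin{enumerate}
\item If $(P_v)$ is orthogonal to $\Bs_S(X)$, then $X$ has $K$-points, and $(P_v)_{v\in S}$ lies in the closure of $X(K)$.
\item If $\ol H^{\sss}$ is simply connected, orthogonality to the unramified classes in $\Bs_S(X)$ is enough.
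\end{enumerate}
\end{customthm}

The case $\ol H^{\sss}=1$ of (ii) is Linh's theorem, which we use to prove (ii) but not (i). The hypothesis in (ii) cannot be dropped (Example \ref{ex:ram}). Nor can the list of types be enlarged.

\begin{customthm}[section \ref{sec:counter}]\label{B}
Let $\Delta$ be a connected Dynkin type which is not admissible, that is, $A_n$, $C_{2m+1}$, $D_{2m+1}$ or $D_4$. If $\Delta=D_4$, assume $p\neq2$. Over every $K$ as above, there are homogeneous spaces $X_1$, $X_2$ of special linear groups with the following properties.
\begin{enumerate}
\item The geometric stabilizer of $X_1$ is semisimple and simply connected, with all factors of type $\Delta$. There is an unobstructed family of local points, but $X_1(K)=\varnothing$.
\item The geometric stabilizer of $X_2$ is connected reductive, with derived group as in \textup{(i)}. One has $X_2(K)\ne\varnothing$, but some unobstructed family is not in the closure of $X_2(K)$.
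\end{enumerate}
\end{customthm}

Here ``unobstructed'' refers to all degree $3$ classes on $X_i$, including those ramified at infinity. Theorem \ref{A} rests on the next result.

\begin{customthm}[section \ref{sec:sc}]\label{C}
Let $G$ be a semisimple simply connected $K$-group whose geometric simple factors have admissible type.
\begin{enumerate}
\item For every $p$ and every finite $S$, the map $\H^1(K,G)\to\prod_{v\in S}\H^1(K_v,G)$ is surjective.
\item If $G$ satisfies \eqref{star}, the coboundary $\H^1(K,G^{\ad})\to\H^2(K,Z(G))$ is surjective. Equivalently, every gerbe with the band of $G$ is neutral.
\end{enumerate}
\end{customthm}

For $p\ge5$, Theorems \ref{A} and \ref{B} decide every Dynkin type. We do not decide $D_{2m}$ ($m\ge2$) for $p=2$, nor $E_6$ for $p=3$. For the admissible types among these, the only missing ingredient is Theorem \ref{C}(ii).

Section \ref{sec:local} studies gerbes over complete discretely valued fields, starting from the method of Bruhat and Tits \cite{BT87}. Section \ref{sec:sc} globalizes this by field patching. The use of $R$-equivalence there is inspired by Koll\'ar \cite{Kol04} and by \cite{CTHHKPS}. Section \ref{sec:main} adds arithmetic duality and proves Theorem \ref{A}. Section \ref{sec:counter} contains the counterexamples.

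\subsection{Notations and conventions}\label{sub:not}

Cohomology is \'etale or Galois. The letter $v$ always denotes a closed point of the curve, and $\Oc_v$ the ring of integers of $K_v$. A \emph{local field} is non-archimedean and locally compact.

\emph{Gerbes.} A homogeneous space $X$ of $\SL_n$ over a field $F$ of characteristic $0$ defines the gerbe $\Gc=[X/\SL_n]$, banded by its geometric stabilizer. Every gerbe with linear band arises in this way \cite{DLA19}. Isomorphism classes of objects of $\Gc$ over $F'\supseteq F$ are the $\SL_n(F')$-orbits in $X(F')$. They do not change when the band is divided by its unipotent radical \cite[\S4]{Bor93}. Over a complete valued field the orbits are open. Since $\SL_n$ has weak approximation, a family $(P_v)_{v\in S}$ is in the closure of $X(K)$ if and only if some object of $\Gc(K)$ becomes isomorphic to $P_v$ over $K_v$ for each $v\in S$.

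A quasi-connected reductive band comes from an $F$-group $H$ with $H^{\sss}$ quasi-split, as one sees by choosing a pinning. Gerbes with this band are classified by $\H^2(F,Z(H))$. Such a gerbe has an object over an $F$-scheme $V$ if and only if its class lies in the image of $\H^1(V,H/Z(H))\to\H^2(V,Z(H))$ \cite[IV, \S3]{Gir71}. For $H$ simply connected, the class of the gerbe is, up to sign, the Tits class of the automorphism group of any object \cite[\S31]{KMRT}.

\emph{$R$-equivalence.} Two objects of $\Gc(F)$ are \emph{linked} if they are isomorphic to the fibres at $0$ and $1$ of an object over an open subset $V$ of the affine line. Such an object comes from a morphism $V\to X$. The equivalence relation generated by linkage is called \emph{$R$-equivalence}.

\emph{Known results.} We shall use the following theorems.
\begin{enumerate}
\item[(F1)] Over a local field or a global function field, a gerbe with semisimple band is neutral (Douai \cite{Dou76}; see also \cite[Theorem B.3.6]{Don25}). So a gerbe banded by a connected reductive group $M$ is neutral if and only if the gerbe it induces for the torus $M/M^{\sss}$ is neutral.
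\item[(F2)] For $M$ connected reductive over a local field $\kappa$ with absolute Galois group $\Gamma$, there is a functorial bijection $\H^1(\kappa,M)\cong(\pi_1(M)_\Gamma)_{\rm tors}$. An anisotropic maximal torus of $M$ embeds in every inner form of $M$. See \cite[\S1, \S10]{Kot86}, and \cite{Tha11}, \cite[\S3.2]{Kal19} in positive characteristic.
\item[(F3)] In a quasi-split semisimple group, every twist of the quasi-split maximal torus by a cocycle with values in the Weyl group occurs as a maximal torus \cite{Gil04,Rag04}.
\item[(F4)] Quadratic forms of dimension $\ge9$ over $K$ are isotropic, and classes in $\Br(K)[2]$ have index at most $4$ \cite{Sal97,PS10,Lee13,PS14}. By Albert's theorem they are classes of biquaternion algebras.
\item[(F5)] Over a complete discretely valued field with residue field $\kappa$ and uniformizer $\pi$, the class $\alpha_0+(\chi,\pi)$, where $\alpha_0\in\Br\kappa$ and $\chi\in\H^1(\kappa,\QZ)$, has index $[\kappa(\chi):\kappa]\cdot\ind(\alpha_{0,\kappa(\chi)})$ \cite[Theorem 5.15]{JW90}.
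\end{enumerate}

\subsection{Reciprocity obstruction}\label{sub:rec}

One has $\H^3(K_v,\QZ(2))=\QZ$. The local components of a class in $\H^3(K,\QZ(2))$ are almost all zero and add up to zero.

For a smooth integral $K$-variety $X$, let $\Hs(X)\subseteq\H^3(K(X),\QZ(2))$ be the group of classes with no residue at the codimension $1$ points of $X$. It is contravariant in $X$ \cite{CT95}, so its elements can be evaluated at points. It receives $\H^3(X,\QZ(2))$ and contains the group $\H^3_{\nr}(K(X)/K,\QZ(2))$ of \emph{unramified} classes. A family $(P_v)\in\prod_vX(K_v)$ is \emph{orthogonal} to $A\in\Hs(X)$ if the $A(P_v)$ are almost all zero and $\sum_vA(P_v)=0$. It is \emph{unobstructed} if it is orthogonal to all of $\Hs(X)$. Morphisms send unobstructed families to unobstructed families.

Let $\Bs_S(X)\subseteq\Hs(X)$ consist of the classes whose image in $\H^3(K_v(X),\QZ(2))$ comes from $K_v$ for all $v\notin S$, and is zero for almost all $v$. By reciprocity and continuity, a family whose components in $S$ can be approximated by rational points is orthogonal to $\Bs_S(X)$. Thus Theorem \ref{A}(i) describes the closure of $X(K)$ exactly.

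\subsection{Arithmetic duality theorems}

Let $U\subseteq\Omega$ be a non-empty open subset and $\mathcal F$ a bounded complex on $U$ with finite locally constant cohomology. The Artin--Verdier pairing and the local pairing
\begin{align*}
\H^2_c(U,\mathcal F)\times\operatorname{Hom}_U(\mathcal F,\QZ(2)[2])&\to\H^4_c(U,\QZ(2))=\QZ,\\
\H^1(K_v,\mathcal F)\times\operatorname{Hom}_{K_v}(\mathcal F,\QZ(2)[2])&\to\H^3(K_v,\QZ(2))=\QZ
\end{align*}
are perfect pairings of finite groups. For sheaves see \cite[\S1.5]{Lin24}; the case of complexes follows by d\'evissage. We also need Lichtenbaum's theorem \cite{Lic69}: evaluation at closed points gives an injection $\Br\Omega\to\operatorname{Hom}(\Pic\Omega,\QZ)$. In particular $\Br K\to\prod_v\Br K_v$ is injective.

\section{Gerbes over complete discretely valued fields}\label{sec:local}

In this section $E$ is a complete discretely valued field of characteristic $0$, with ring of integers $\Oc$ and residue field $\kappa$. Let $\breve E$ be its maximal unramified extension, with Galois group $\Gamma$. We fix a gerbe $\Gc$ over $E$ with the band of a quasi-split, absolutely almost simple, simply connected group $G_0$. We assume that \emph{$G_0$ splits over a tamely ramified extension and the order of $Z(G_0)$ is invertible in $\kappa$.}

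\subsection{Reduction to the residue field}

Since $\H^2(\breve E,Z(G_0))=0$, there is an object of $\Gc(\breve E)$ with quasi-split automorphism group. It is unique up to isomorphism: two such objects differ by a torsor under $Z(G_0)$, and $Z(G_0)$ lies in a quasi-trivial torus of $G_0$. We call an object of $\Gc(E)$ \emph{inertial} if it becomes isomorphic to this one over $\breve E$. If $\kappa$ has characteristic $0$, all objects are inertial by Steinberg's theorem.

Let $I$ be the set of vertices of the affine Dynkin diagram of $G_0$ over $\breve E$. The \emph{type} of a facet of the building is the set $J\subseteq I$ of the types of its vertices. The group $G_0(\breve E)$ preserves types and is transitive on the facets of each type, with parahoric stabilizers \cite{BT84}. Hence $\Gc$ determines an action of $\Gamma$ on the diagram, whose image we denote by $\Gamma_0$.

Let $J\subseteq I$ be non-empty and $\Gamma$-stable. Over the finite unramified extensions of $E$, consider the pairs formed by an inertial object $x$ and a Galois-stable facet of type $J$ in the building of $\Aut(x)$ over $\breve E$. Any two pairs are isomorphic over $\breve E$. Taking isomorphisms modulo the pro-unipotent radicals of the parahorics, we obtain a gerbe $\Mc_J$ over $\kappa$, banded by the connected reductive quotient $M_J$.

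Parahoric group schemes are smooth. The unipotent radicals of their special fibres are defined over $\kappa$ and filtered by vector groups; by tameness this holds also when $\kappa$ is imperfect. So, by Hensel's lemma, isomorphism classes of pairs over $E$ correspond bijectively to those of objects of $\Mc_J(\kappa)$. This is the argument of \cite[\S3]{BT87}, stated for gerbes.

Let $\Nc_J$ be the set of isomorphism classes in $\Gc(E)$ obtained from $\Mc_J(\kappa)$. If it is non-empty, the choice of an object makes $M_J$ a $\kappa$-group, and $\Nc_J$ is the image of $\H^1(\kappa,M_J)$. Passing to a face shows that $\Nc_{J'}\subseteq\Nc_J$ for $J\subseteq J'$. By the Bruhat--Tits fixed point theorem, \emph{every inertial object lies in $\Nc_O$ for some $\Gamma$-orbit $O\subseteq I$.}

Suppose $G_0$ is not of type $A$. The diagram is then $\Delta^{(e)}$ in the notation of \cite[Chapter 4]{Kac90}, where $\Delta$ is the type of $G_0$ and $e$ is the degree of its splitting field over $\breve E$. The cocharacter lattice of the torus $T=M_I$ is generated by the coroots $\alpha_j^\vee$, $j\in I$, with the single relation $\sum a_j\alpha_j^\vee=0$, where the $a_j$ are the dual labels. With $(\Lambda_j)$ the basis dual to these generators,
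\[
X^*(T)=\Big\{\sum x_j\Lambda_j:\ \sum a_jx_j=0\Big\},\qquad \alpha_j=\sum_i\langle\alpha_j,\alpha_i^\vee\rangle\Lambda_i .
\]
The group $\Gamma$ permutes the $\Lambda_j$. The group $M_J$ has maximal torus $T$ and simple roots $\alpha_j$, $j\notin J$. Its characters are the elements of $X^*(T)$ supported on $J$, and $\pi_1(M_J)=\Z^J/\Z(a_j)_{j\in J}$.

The gerbe $\Mc_I$ has a class in $\H^2(\kappa,T)$. Pushing it forward defines a homomorphism
\[
b:X^*(T)^\Gamma\to\Br\kappa .
\]
If $\chi$ is a character of $M_J$, then $b(\chi)$ is also the push-forward of $\Mc_J$, because there is a morphism $\Mc_I\to\Mc_J$.

\begin{lm}\label{lm:rel}
For every orbit $O$, one has $b(\sum_{j\in O}\alpha_j)=0$.
\end{lm}
\begin{proof}
An alcove determines a Borel subgroup of the group $M_{I\setminus\{j\}}$, which has semisimple rank one. The Lie algebra of its unipotent radical is a line on which $T$ acts through $\alpha_j$. The tensor product of these lines over $j\in O$ is a line bundle on $\Mc_I$ of weight $\sum_{j\in O}\alpha_j$. It trivializes the $\Gm$-gerbe induced by this character.
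\end{proof}

\begin{prop}\label{prop:exist}
The gerbe $\Gc$ has an inertial object over $E$ in each of the following cases:
\begin{enumerate}
\item $\kappa$ is a local field;
\item $\kappa$ is a global function field, and $G_0$ has type $E_6$ or $D_n$ with $n\ge6$ even.
\end{enumerate}
\end{prop}
\begin{proof}
(i) For an orbit $O$, the torus $M_O/M_O^{\sss}$ is anisotropic, so its $\H^2$ vanishes by Tate--Nakayama duality. Apply (F1).

(ii) The diagrams $E_6^{(1)}$, $E_6^{(2)}$ and $D_n^{(1)}$ have a vertex $j$ fixed by all automorphisms. Then $M_j$ is semisimple and (F1) applies. The diagram $D_n^{(2)}$ is a chain $0,\dots,n-1$ with short ends. Take $J=\{m-1,m\}$, where $n=2m$. The torus $M_J/M_J^{\sss}$ has dimension one, and its character group is generated by
\[
\Lambda_{m-1}-\Lambda_m=\alpha_0+\dots+\alpha_{m-1}.
\]
By Lemma \ref{lm:rel}, the gerbe induced for this torus is trivial over its splitting field. For a one-dimensional torus, restriction to the splitting field is injective on $\H^2$. So (F1) applies again.
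\end{proof}

\subsection{Triviality of $R$-equivalence}

\begin{thm}\label{thm:local}
Assume that $\kappa$ is a local field and that $G_0$ has admissible type. Then all inertial objects of $\Gc(E)$ are $R$-equivalent.
\end{thm}

For type $C$, torsors are parametrized by the invertible symmetric elements of an algebra with symplectic involution \cite[\S29]{KMRT}. These form an open subset of an affine space, so the theorem is clear. We exclude this type from now on, and prepare the proof with three lemmas.

For an orbit $O$, put $\Lambda_O=\sum_{j\in O}\Lambda_j$ and $n_O=\sum_{j\in O}a_j$. Since $\Br\kappa=\QZ$ is divisible, $b$ extends to $\bigoplus_O\Z\Lambda_O$. Write $b_O=b(\Lambda_O)$. For any $r\in\QZ$, the family $(b_O+n_Or)_O$ is another extension. Write $O\prec O'$ if $n_O$ divides $n_{O'}$ and $b_{O'}=(n_{O'}/n_O)b_O$.

\begin{lm}\label{lm:compare}
One has $|\Nc_O|\le n_O$. If some extension of $b$ satisfies $b_O=b_{O'}=0$, then $\Nc_O$ meets $\Nc_{O'}$. If $O\prec O'$, then $\Nc_O\subseteq\Nc_{O'}$.
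\end{lm}
\begin{proof}
By (F2), $\H^1(\kappa,M_O)=\Z/n_O$. Let $O\ne O'$ and $J=O\cup O'$. If $b_O=b_{O'}=0$, then $b$ kills the invariant characters of $M_J$. So $\Mc_J$ is neutral, by Tate--Nakayama duality and (F1), and $\varnothing\ne\Nc_J\subseteq\Nc_O\cap\Nc_{O'}$.

If $O\prec O'$, such an extension exists. Choose an object of $\Mc_J$, so that $M_J$ becomes a Levi subgroup of $M_O$. The map $\H^1(\kappa,M_J)\to\H^1(\kappa,M_O)$ is the first projection
\[
\big(\Z^2/\Z(n_O,n_{O'})\big)_{\rm tors}\to\Z/n_O,
\]
which is onto. Hence $\Nc_O=\Nc_J\subseteq\Nc_{O'}$.
\end{proof}

For $g\in\Gamma$, call a connected reductive $\kappa$-group \emph{$g$-good} if its quasi-split inner form has a maximal torus on whose cocharacters $g$ has no non-zero fixed vector. Call it \emph{good} if it is $g$-good for some $g$. Being $g$-good is preserved by products and by central isogenies. We write $M\sim M'$ if the quasi-split inner forms are centrally isogenous.

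\begin{lm}\label{lm:good}
If $M_O$ is good, all elements of $\Nc_O$ are $R$-equivalent.
\end{lm}
\begin{proof}
Choose an object of $\Mc_O$. The torus $T'$ in the definition is anisotropic, so it embeds in $M_O$ by (F2). Put $Y=X_*(T')$. Let $\kappa_1$ be the fixed field of $g$ in the splitting field of $T'$. The group of coinvariants $Y_{\langle g\rangle}$ is finite. So both maps
\[
\H^1(\kappa_1,T')=Y_{\langle g\rangle}\xrightarrow{\ \cores\ }\H^1(\kappa,T')=Y_\Gamma\longrightarrow\H^1(\kappa,M_O)=\pi_1(M_O)_\Gamma
\]
are surjective. The fundamental class of a cyclic extension of $\kappa_1$ is the cup-product of a class in $\H^2(\langle g\rangle,\Z)$ with some $a\in\kappa_1^\times$. By Tate--Nakayama, every element of $\H^1(\kappa_1,T')$ is therefore of the form $y\cup a$, with $y\in\H^1(\kappa_1,Y)$.

Lift $T'$ to an $\Oc$-torus in the parahoric group scheme, and $\kappa_1$ to an unramified extension $E_1/E$. The formula $\lambda\mapsto\cores_{E_1/E}(y\cup\lambda)$ defines a $T'$-torsor over $\Res_{E_1/E}\Gm$, which is open in an affine space. This torsor is trivial at $\lambda=1$, and it gives the chosen element of $\Nc_O$ at a lift of $a$.
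\end{proof}

\begin{lm}\label{lm:list}
Split semisimple groups are good. For a separable quadratic extension $\kappa'/\kappa$, there is one element $g\in\Gamma$ for which all the following groups are $g$-good:
\begin{itemize}
\item the norm one torus $N$ and the groups $\SU_m$ attached to $\kappa'/\kappa$;
\item $\SL_3$, $\Res_{\kappa'/\kappa}\SL_3$ and $\SL_4$;
\item $\Res_{\kappa'\otimes\kappa''/\kappa}\SL_2$, where $\kappa''$ is an \'etale $\kappa$-algebra of degree $1$ or $2$;
\item $\SO(q)$ with $\dim q\ge5$, if $\kappa$ has characteristic $\neq2$.
\end{itemize}
\end{lm}
\begin{proof}
For a split group, take the unramified torus on which Frobenius acts as a Coxeter element.

There is a separable quadratic extension $F/\kappa'$ which is not biquadratic over $\kappa$. In characteristic $\ne2$, adjoin the square root of an element whose norm is not a square. In characteristic $2$, use Artin--Schreier--Witt theory. Choose $g$ which permutes the four embeddings of $F$ cyclically and is non-trivial on the unramified cubic extension $\kappa_3$ of $\kappa$.

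In $\SU_m$, take a power of $N$. In the four special linear groups, take the norm one tori of $\kappa_3$, $\kappa'\kappa_3$, $F$ and $F\otimes\kappa''$ respectively. In $\SO_{2j+1}$, take $N^j$.

For $\dim q=2j\ge6$ we use (F3). We need a homomorphism from $\Gamma$ to the signed permutations of $j$ letters, whose product of signs is the discriminant character of $q$, and under which all cycles of $g$ are negative. Take either $j$ quadratic characters, or the signed permutation action on two letters given by $F/\kappa'$ together with $j-2$ quadratic characters. Let all the characters but the last be that of $\kappa'$. The last is then determined by the discriminant, and in one of the two options it is non-trivial on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We go through the diagrams, using the relations of Lemma \ref{lm:rel}. Except in the very last case, we show that the sets $\Nc_O$ with $M_O$ good cover all inertial objects and are connected through non-empty intersections. If $\Gamma_0=1$, every $M_j$ is good. The field $\kappa'$ is the quadratic extension defined by the symmetry in question.

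\emph{Diagrams $G_2^{(1)}$, $F_4^{(1)}$, $E_8^{(1)}$, $E_6^{(2)}$.} Here $\Gamma_0=1$ and the $\alpha_j$ generate $X^*(T)$. So $b=0$, and any two $\Nc_j$ meet.

\emph{Diagrams $E_6^{(1)}$, $E_7^{(1)}$.} Let $c$ be the branch vertex. Consider an orbit of $d$ arms, each with $m-1$ vertices. Let $O_i$ be the set of their $i$-th vertices, counted from the tips. Then $n_{O_i}=i\,d\,a_c/m$, and the relations along these arms read
\[
b_{O_i}=i\,b_{O_1},\qquad m\,b_{O_1}=d\,b_c .
\]
If $d=1$, an extension with $b_{O_1}=0$ vanishes on the whole arm and at $c$. So if $\Gamma_0=1$, every $\Nc_j$ meets $\Nc_c$, and we are done.

If $\Gamma_0\ne1$, we claim that $b=0$. Suppose two arms are exchanged, and choose the extension vanishing on the third arm and at $c$. For the exchanged arms, the relation at $c$ gives $(m-1)b_{O_1}=0$. Since also $m\,b_{O_1}=0$, the claim follows. Suppose the three arms of $E_6^{(1)}$ form one orbit, and choose $b_{O_1}=0$. Then $3b_c=0$, and the relation at $c$ gives $2b_c=0$. This proves the claim.

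It now suffices to find orbits with $M_O$ good, such that every $n_{O'}$ divides one of their $n_O$. The following will do, where the $O_i$ refer to the arms that are moved.
\[
\begin{array}{l|c|c|l}
 & O & n_O & M_O\sim\\ \hline
E_6^{(1)},\ d=2 & \{c\} & 3 & \SL_3\times\Res_{\kappa'/\kappa}\SL_3\\
 & O_2 & 4 & N\times\Res_{\kappa'/\kappa}\SL_2\times\SL_4\\ \hline
E_7^{(1)},\ d=2 & O_2 & 4 & N\times\Res_{\kappa'/\kappa}\SL_2\times\SO(q),\quad \dim q=8\\
 & O_3 & 6 & N\times\Res_{\kappa'/\kappa}\SL_3\times\SL_3\\ \hline
E_6^{(1)},\ d=3 & O_2 & 6 & (\Res_{\ell/\kappa}\GL_2)/\Gm\times\SL_2,\quad \ell\text{ a cubic field}
\end{array}
\]
The first four groups are good by Lemma \ref{lm:list}. For the last, use the tori given by a quadratic extension not contained in the Galois closure of $\ell$. Take $g$ non-trivial on this extension and permuting the embeddings of $\ell$ cyclically.

\emph{Diagram $B_n^{(1)}$, $n\ge3$.} The vertices $0,1$ are attached to the chain $2,\dots,n$ at $2$, and $\alpha_n$ is short. The labels are $1$ at $0,1,n$ and $2$ elsewhere. By the relations, the sequence
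\[
b(\Lambda_0+\Lambda_1),\ b_2,\ \dots,\ b_{n-1},\ 2b_n
\]
is an arithmetic progression whose last two terms are equal. So it is constant. If $\Gamma_0=1$, then also $2b_0=2b_1=b_2$, and $O\prec\{2\}$ for all $O$. Otherwise $O\prec\{0,1\}$ for all $O$, and $M_{\{0,1\}}\sim N\times\SO_{2n-1}$ is good.

\emph{Diagram $D_n^{(2)}$.} The labels along the chain $0,\dots,n-1$ are $1,2,\dots,2,1$. Let $O_j$ be the orbit of $j$. Starting from an end, the relations give $2b_{O_0}=b_{O_1}=b_{O_2}=\cdots$, and likewise from the other end. So $O\prec O_1$ for all $O$. If $\Gamma_0\neq1$, then $M_{O_1}\sim N\times\SU_{n-3}\times\Res_{\kappa'/\kappa}\SL_2$ is good.

\emph{Diagram $D_n^{(1)}$.} The vertices $2,\dots,n-2$ form a chain and have label $2$. The ends $0,1$ are attached to $2$, the ends $n-1,n$ are attached to $n-2$, and the ends have label $1$.

Suppose first that $\Gamma_0$ reverses the chain. Put $y_j=b(\Lambda_j+\Lambda_{n-j})$ for $2\le j\le n/2$, and $y_1=b(\Lambda_0+\Lambda_1+\Lambda_{n-1}+\Lambda_n)$. The $y_j$ form an arithmetic progression, which is constant by the relation at $n/2$. If $O$ is an orbit of two ends, then $2b_O=y_2$. Hence $O\prec O'$ for every $O$ and every $O'$ with $n_{O'}=4$.

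If some $g\in\Gamma$ permutes the four ends cyclically, let $O'$ be the set of ends. Then $M_{O'}$ is isogenous to the product of $\SU_{n-2}$ and a torus on which $g$ has no fixed vector, so it is $g$-good. Otherwise the non-trivial elements of $\Gamma_0$ act on the ends by double transpositions. Then $O'=\{2,n-2\}$ gives the good group $M_{O'}\sim N\times\SU_{n-4}\times\Res_{\kappa'\otimes\kappa''/\kappa}\SL_2$.

Suppose finally that $\Gamma_0$ fixes the chain pointwise. The sequence
\[
b(\Lambda_0+\Lambda_1),\ b_2,\ \dots,\ b_{n-2},\ b(\Lambda_{n-1}+\Lambda_n)
\]
is an arithmetic progression. Its difference $\delta$ satisfies $2\delta=0$, because $b(\alpha_0+\alpha_1)=0$. A fixed end is $\prec$ its neighbour. If $\delta=0$, then $O\prec\{3\}$ for all $O$. Moreover $M_3\sim\SO(q_1)\times\SO(q_2)$, with dimensions $6$ and $2n-6\ge6$, is good by Lemma \ref{lm:list} applied to any $\kappa'$.

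There remains the case $\delta\ne0$. Every inertial object lies in $\Nc_2\cup\Nc_3$, so there are at most four of them. We exhibit four distinct $R$-equivalent ones.

Put $j=3$ if $\Gamma$ fixes the end $0$, and $j=4$ otherwise. Choose an object of $\Mc_j$, and let $G$ be the automorphism group of its lift to $\Gc(E)$. The vertices $0,\dots,j-1$ span a factor of type $D_j$ of $M_j$. Its vector representation extends to the representation of $M_j$ with highest weight $\Lambda_{j-1}-\Lambda_j$. Looking at the highest weight line on $\Mc_I$, one sees that its Tits algebra has class $\pm b(\Lambda_{j-1}-\Lambda_j)=\delta$. So this factor is isogenous to $\Spin(h)$, where $h$ is a skew-hermitian form of rank $j$ over the quaternion division algebra of $\kappa$. The discriminant of $h$ is trivial if and only if $j=3$.

Such forms are classified by rank and discriminant, and all values occur except trivial discriminant in rank one \cite[Chapter 10, \S3]{Sch85}. So $h$ has a subform of rank $3$ and trivial discriminant. The spin group of this subform is $\SL_1(D)$, where $D$ has degree $4$ and $2[D]=\delta$. Thus $[D]$ has order $4$.

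The group $G$ splits over $\breve E$. Choose a maximal $\Oc$-torus in its parahoric group scheme. The roots of our factor generate a semisimple $\Oc$-subgroup which lifts that factor, and the subform lifts as well. We obtain a homomorphism $\SL_1(D_E)\to G$, where $D_E$ is the unramified lift of $D$. Geometrically it is the standard inclusion $\Spin_6\subset\Spin_{2n}$, whose Dynkin index is $1$.

The torsors $\Nrd=\lambda$, for $\lambda\in E^\times$, therefore give $R$-equivalent inertial objects. Their Rost invariants are $(\lambda)\cup[D_E]$, up to a fixed sign \cite{GMS03}. If $\pi$ is a uniformizer, the invariants for $\lambda=1,\pi,\pi^2,\pi^3$ have distinct residues. This gives the four objects.
\end{proof}

\section{Simply connected stabilizers}\label{sec:sc}

Our goal in this section is Theorem \ref{C}. By Shapiro's lemma we may assume that $G$ is absolutely almost simple. Let $\Gc=[X/\SL_n]$ be a gerbe over $K$ with the band of $G$. The variety $X$ is affine, since its stabilizers are reductive.

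\subsection{Patching up to $R$-equivalence}

Let $\Sc$ be a regular projective model of $\Omega$ over the integers of $k$, whose special fibre has strict normal crossings. Let $\Pc$ be a finite set of closed points which contains the crossings and meets every component. As in \cite{HHK09,HHK15}, there are the following fields.
\begin{itemize}
\item For $P\in\Pc$, the fraction field $K_P$ of the complete local ring at $P$.
\item For each component $U$ of the complement of $\Pc$ in the special fibre, the fraction field $K_U$ of the ring of formal functions along $U$.
\item For each branch $\wp$ of a component $U$ at a point $P$, the completion $K_\wp$ of $K_P$ at $\wp$. It contains $K_U$, and its residue field is a local field of characteristic $p$.
\end{itemize}
A \emph{configuration} is a choice of $\Sc$, $\Pc$ and of points $x_P\in X(K_P)$, $x_U\in X(K_U)$. A branch $\wp$ is \emph{matched} if $x_P$ and $x_U$ lie in the same $\SL_n(K_\wp)$-orbit.

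If all branches are matched, there is a $K$-point of $X$ lying in the orbit of every $x_P$. Indeed, simultaneous factorization for $\SL_n$ \cite[Theorem 3.6]{HHK09} lets us move the points in their orbits so that they agree over each $K_\wp$, and $K$ is the inverse limit of the system of fields \cite[\S3]{HHK15}.

\begin{lm}\label{lm:move}
Fix a configuration and $P\in\Pc$. Let $E$ be either $K_\wp$ for a branch $\wp$ at $P$, or $K_v$ for a point $v$ whose closure passes through $P$ and has normal crossings with the special fibre. Let $y\in X(E)$ be $R$-equivalent to $x_P$ in $\Gc(E)$. Then there is a configuration on a model obtained by blowing up points above $P$, in which the object $x_P$ over $E$ is replaced by $y$, all new branches are matched, and nothing else changes on the old branches.
\end{lm}
\begin{proof}
By induction we may assume that $x_P$ and $y$ are linked. Let $s,t$ be regular parameters at $P$, where $t=0$ defines $\wp$ or the closure of $v$. Blow up $m$ times the point above $P$ on the strict transform of $t=0$. The resulting point $P_m$ has a complete local ring $R_m$ with parameters $s$ and $t_m=t/s^m$. The fields $K_{P_m}$ form an increasing sequence of dense subfields of $E$.

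Their union $K_\infty$ is henselian. To see this, let $f$ be a polynomial over its valuation ring, with a simple root at $0$ in the residue field. Clearing denominators, we may assume that $f\in R_m[Y]$, that $t_m\mid f(0)$, and that $f'(0)$ is congruent modulo $t_m$ to $s^a$ times a unit. Take $m'>m+2a$. In $R_{m'}$, the element $f'(0)$ equals $s^a$ times a unit, and $s^{2a}t_{m'}$ divides $f(0)$. Newton's method gives a root of $f$ in $t_{m'}R_{m'}$, as required.

There is a rational map $\gamma:\mathbb A^1_E\dashrightarrow X$ with $\gamma(0)=x_P$ and with $\gamma(1)$ in the orbit of $y$. Rational maps of bounded degree which are defined at $0$ and $1$ and send $0$ to $x_P$ are parametrized by a $K_P$-scheme of finite type. Orbits are open, so by Greenberg's approximation theorem \cite{Gre66} we may take $\gamma$ defined over $K_{P_m}$ for some $m\ge1$.

Choose $\lambda\in K_{P_m}$ which is $s$-adically close to $0$ and $t_m$-adically close to $1$. In the new set $\Pc$, replace $P$ by $P_m$ and the crossings above $P$. Attach the point $\gamma(\lambda)$ to $P_m$. Attach $x_P$ to all other points and components above $P$; their fields contain $K_P$. The point $\gamma(\lambda)$ is in the orbit of $x_P$ on the branch $s=0$ at $P_m$, and in the orbit of $y$ over $E$.
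\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $\Gc$ be the gerbe of $G$-torsors, and let $x\in X(K)$ correspond to the trivial torsor. Choose $\Sc$ so that the closure of $S$ and the special fibre form a divisor with strict normal crossings. Let $\Pc$ contain the specializations of the points of $S$, and put $x_P=x_U=x$. By Theorem \ref{thm:local}, any given class in $\H^1(K_v,G)$ is $R$-equivalent to $x$. Apply Lemma \ref{lm:move} for each $v\in S$. All branches remain matched, so patching yields a $K$-point with the given local classes.
\end{proof}

\subsection{Neutrality of gerbes}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
By twisting, we may assume that $G$ is quasi-split. Let $Z$ be its centre, and let $\Gc$ be the gerbe with class $z\in\H^2(K,Z)$. For the types $G_2$, $F_4$, $E_8$ there is nothing to prove.

\emph{Types $B_n$ and $C_{2m}$.} By (F4), $z$ is the class of a biquaternion algebra $D$. This algebra is the even Clifford algebra of a $5$-dimensional form, to which we add hyperbolic planes for type $B_n$. For type $C_{2m}$, take a symplectic involution on $M_m(D)$.

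\emph{Type $E_7$.} We first write $z=[Q]+(d_0,d)$, where $Q$ is a quaternion algebra and $-d_0\in\Nrd(Q^\times)$. If $\ind z\le2$, take $d=1$ and $d_0=-1$. Otherwise $z=[D]$ with $D$ a biquaternion division algebra, and we use an idea of Rost, Serre and Tignol \cite{RST06}.

Let $i\in D\setminus K$ with $i^2\in K$. The sum $V$ of $Ki$ and the space of elements anticommuting with $i$ has dimension $9$. For $w\in V$ one has $\Trd(w)=\Trd(w^3)=0$. By (F4), there is a non-zero $w\in V$ with $\Trd(w^2)=0$. Its reduced characteristic polynomial is $Y^4-d_0$, so $\Nrd(w)=-d_0$. Also $K(w^2)$ is a quadratic subfield of $D$, so $z=[Q]+(d_0,d)$ for some $Q$ and $d$, by a theorem of Albert. The class $(-d_0)$ has zero cup-product with $z$ and with $(d_0,d)$, hence with $[Q]$. Therefore $-d_0\in\Nrd(Q^\times)$.

We may assume that $z\ne0$, so that $Q$ is a division algebra. Write an element of reduced norm $-d_0$ as a product $x_1x_2x_3$ of pure quaternions. The skew-hermitian form $h_0=\langle x_1,x_2,x_3\rangle$ has discriminant $d_0$. Then $h_0\perp-dh_0$ defines an algebra of degree $12$ with orthogonal involution of trivial discriminant. Its two Clifford components have classes $(d_0,d)$ and $(d_0,d)+[Q]=z$, as one checks over the function field of the conic of $Q$.

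Now consider the subgroup of type $D_6\times A_1$ of $G^{\ad}$. A torsor under it is obtained from such an algebra together with a quaternion algebra Brauer equivalent to one Clifford component. Its coboundary in $\H^2(K,Z)$ is the other component, because the adjoint and minuscule representations of $E_7$ contain $32\otimes2$ and $32'\otimes1$ respectively. So $z$ is a coboundary.

\emph{Strategy for the remaining types.} Let $L$ be the quadratic \'etale $K$-algebra defining the quasi-split form $G$. By Lemma \ref{lm:move}, it is enough to find a configuration in which $x_P$ and $x_U$ are $R$-equivalent over every $K_\wp$.

Let $\eta$ be a generic point of the special fibre at which $L$ is at most tamely ramified. Proposition \ref{prop:exist}(ii) gives an inertial object over the completion $K_\eta$. The union of the fields $K_U$ with $\eta\in U$ is henselian and dense in $K_\eta$ \cite[\S3.2]{HHK14}. So this object descends to some $x_U\in X(K_U)$ with $U$ small. It is inertial on all branches of $U$. By Theorem \ref{thm:local}, it then suffices that each $x_P$ be inertial on these branches.

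We shall use the following fact \cite{Sal97}. Let $R$ be a complete regular local ring with finite residue field and parameters $s,t$, and let $\ell\ne p$ be a prime. If $\mu_\ell\not\subset R$, the group $\Br(R[1/st])[\ell]$ is split by the unramified extension of degree $\ell$. If $\mu_\ell\subset R$, it is generated by $(u,s)$, $(u,t)$ and $(s,t)$, where $u$ is a unit that is not an $\ell$-th power. So each of its elements is of the form
\begin{equation}\label{eq:symb}
(u,s^it^j)\qquad\text{or}\qquad c\cdot(u^is,u^jt).
\end{equation}

\emph{Type $D_{2m}$, $p\ne2$.} Here $z\in\Br(L)[2]$. Choose $\Sc$ so that $L$ and $z$ are unramified outside a strict normal crossings divisor, and so that the branch locus of $L$ is regular. Let $P$ be any closed point and $L_P=L\otimes K_P$. We claim that $z$ is split by $L_P(\sqrt a)$ for some $a\in K_P^\times$.
\begin{itemize}
\item Suppose $L_P$ is split, so that $z$ is a pair of classes. If $a=u$ does not work, rescale $s$ and $t$ by units. The group generated by the pair is then generated by $(s,t)$ and $(u,a')$, with $a'\in\{1,s,t,-st\}$. Take $a=a'$, or $a=s$ if $a'=1$.
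\item Suppose $L_P$ is the unramified quadratic extension, and apply \eqref{eq:symb} over $L_P$. In the first case take $a=s^it^j$. In the second, one of $i$, $j$, $i+j$ is even, and we take $s$, $t$ or $-st$ accordingly.
\item Suppose $L_P=K_P(\sqrt s)$, and apply \eqref{eq:symb} with the parameters $\sqrt s,t$ and with $u\in K_P$. Take $a=u$ or $a=u^jt$.
\end{itemize}
The Weyl group contains $-1$. By (F3), the twist $T'$ of the quasi-trivial maximal torus $T_0$ by $-1$ along $K_P(\sqrt a)$ is a maximal torus of $G$ over $K_P$. Since $\H^1(K_P,T_0)=0$, restriction to $K_P(\sqrt a)$ is injective on $\H^2(K_P,T')$. So $z$ dies in $\H^2(K_P,T')$ and comes from $\H^1(K_P,T'/Z)$. This gives an object $x_P$. It is inertial on each branch. Indeed, $T'$ splits over a $2$-extension and $\breve K_\wp$ has $2$-cohomological dimension $1$, so $\H^1(\breve K_\wp,T'/Z)=0$.

\emph{Type $E_6$, $p\ne3$.} The two long arms of the Dynkin diagram give a subgroup $\Res_{L/K}\SL_3$ of $G$. It contains a quasi-split group $\SU_3$ with centre $Z$. Let $\Gc'$ be the gerbe with band $\SU_3$ and class $z$. It maps to $\Gc$. By Albert's theorem on unitary involutions \cite[(3.1)]{KMRT}, $\Gc'$ has an object over a field $F$ as soon as $z$ has index dividing $3$ over $L\otimes F$.

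Choose $\Sc$ so that its normalization in $L$ dominates a regular model on which the ramification of $z_L$ has strict normal crossings. By the fact recalled above, $\Gc'$ has an object over every $K_P$. Let $x_P$ be its image in $\Gc$. On a branch where $L$ is at most tamely ramified, $\H^1(\breve K_\wp,\SU_3)=1$, so $x_P$ is inertial.

Finally, suppose that $p=2$ and that $L$ is not tamely ramified at $\eta$. The wild inertia group is a pro-$2$ group acting non-trivially on $Z$, so $\H^2(K_\eta,Z)=0$. Thus $z$ vanishes over $K_U$ for small $U$, and we take $x_U$ in the image of $\Gc'$. Over $K_\wp$, the gerbe $\Gc'$ classifies hermitian forms $\langle a_1,a_2,a_3\rangle$ with $a_1a_2a_3$ fixed. These are all $R$-equivalent, hence so are $x_P$ and $x_U$.
\end{proof}

\section{Local-global principle and weak approximation}\label{sec:main}

\subsection{The abelian part of the obstruction}

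Let $\Cc=[F\to Z]$ be a complex of $K$-groups of multiplicative type, in degrees $-1$ and $0$, with $F$ finite. For a morphism $V\to W$ we use relative cohomology, which fits into the exact sequence
\[
\H^{i-1}(W,\Cc)\to\H^{i-1}(V,\Cc)\xrightarrow{\partial}\H^i(W,V;\Cc)\to\H^i(W,\Cc)\to\H^i(V,\Cc).
\]
Put $K_S=\prod_{v\in S}K_v$. The next statement handles existence and approximation together, in the spirit of the duality arguments of \cite{HS16,HSS15}.

\begin{prop}\label{prop:ab}
Let $X$ be a smooth geometrically integral $K$-variety and let $\Theta\in\H^2(K,X;\Cc)$. If $(P_v)$ is orthogonal to $\Bs_S(X)$, then the pull-back of $\Theta$ to $\H^2(K,K_S;\Cc)$ along $(P_v)_{v\in S}$ is zero.
\end{prop}
\begin{proof}
Fix an integer $e\ge1$ which kills $\H^1(E,\Cc)$ for all fields $E\supseteq K$. Extend $X$, $\Cc$, $\Theta$ to $\Xc$, $\Cc$, $\Theta$ over an affine open set $U\subseteq\Omega\setminus S$, with complement $\Sigma$. Henselizations and completions have the same cohomology with coefficients in $\Cc$ in positive degrees. So $\H^2_c(U,\Cc)=\H^2(U,K_\Sigma;\Cc)$, and $\H^2_v(U,\Cc)=\H^2(\Oc_v,K_v;\Cc)$ for $v\in U$. Pulling back $\Theta$ along $(P_v)_{v\in\Sigma}$ gives $\theta\in\H^2_c(U,\Cc)$. We must show that $\theta$ is killed by
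\[
\varphi:\H^2_c(U,\Cc)\to\H^2(K,K_S;\Cc).
\]

\emph{Step 1: for $U$ small, the image of $\varphi$ is killed by some integer $N\ge1$.} The kernel of $\H^2(K,K_S;\Cc)\to\H^2(K,\Cc)$ is killed by $e$, so we only consider the image in $\H^2(K,\Cc)$. Some multiple of the identity of $\Cc$ factors through the torus $Z^\circ$. By restriction and corestriction we are reduced to $\Cc=\Gm$, on a finite cover of $\Omega$. The image then consists of classes in $\Br\Omega$ that vanish at the points of $\Sigma$. Since $\Pic^0\Omega$ is a compact $p$-adic Lie group, a large enough $\Sigma$ generates $\Pic\Omega/m$ for all $m\ge1$. The image is then zero by Lichtenbaum's theorem.

For each $v\notin S$, the map $\partial$ gives a homomorphism $\H^1(K_v,\Cc)\to\H^2_c(U,\Cc)$; for $v\in U$ it passes through $\H^2_v(U,\Cc)$. Let $\Lambda$ be the sum of the images. Then $\varphi(\Lambda)=0$, so it suffices to show that $\theta\in\Lambda+N\H^2_c(U,\Cc)$. Suppose that this fails.

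\emph{Step 2: construction of a class on $X$.} The complex $\Cc_N=\Cc\otimes^{\mathbb L}\Z/N$ has finite locally constant cohomology, and $\H^2_c(U,\Cc)/N$ injects into $\H^2_c(U,\Cc_N)$. By Artin--Verdier duality there is a morphism
\[
\alpha:\Cc\to\Cc_N\xrightarrow{\ \alpha_N\ }\QZ(2)[2]
\]
over $U$ with $\alpha_*\Lambda=0$ and $\alpha_*\theta\ne0$. Since $\H^4(U,\QZ(2))=0$, we have $\alpha_*\Theta=\partial A$ for some $A\in\H^3(\Xc,\QZ(2))$. By functoriality,
\begin{equation}\label{eq:sum}
\sum_{v\in\Sigma}A(P_v)=\pm\alpha_*\theta\ne0 .
\end{equation}
For every $v$, the group $\H^3(K_v,\QZ(2))$ maps isomorphically onto $\H^4_c(U,\QZ(2))$. Hence $\alpha_*$ kills $\H^1(K_v,\Cc)$ for all $v\notin S$.

\emph{Step 3: $A$ is constant over $K_v(X)$ for $v\notin S$.} Consider the map $\Cc_N\to\Cc_{Ne}$ induced by $\Z/N\hookrightarrow\Z/Ne$. An element of $\H^1(K_v,\Cc_N)$ that dies in $\H^1(K_v,\Cc_{Ne})$ has zero Bockstein. So it comes from $\H^1(K_v,\Cc)$ and is killed by $\alpha_N$. By local duality, $\alpha_N$ factors through $\Cc_{Ne}$ over $K_v$. The composite $\Cc\to\Cc_N\to\Cc_{Ne}$ is $e$ times the reduction map. Therefore $\alpha_*$ kills $\H^1(E,\Cc)$ for every field $E\supseteq K_v$.

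Take $E=K_v(X)$. The generic point and $P_v$ give two pull-backs of $\Theta$ to $\H^2(K_v,E;\Cc)$. They have the same image in $\H^2(K_v,\Cc)$, so they differ by an element of $\partial\H^1(E,\Cc)$. Applying $\alpha_*$, we find $\partial(A_E-A(P_v)_E)=0$. Thus $A_E$ comes from $K_v$.

\emph{Step 4: $A(P_v)=0$ for $v\in U$.} The map $\H^2(\Oc_v,\Cc)\to\H^2(K_v,\Cc)$ is injective. Indeed, neither group changes if $Z$ is replaced by its torsion subgroup, and the absolute Galois group of $K_v$ maps onto that of the residue field with a section. The pull-back of $\Theta$ to $\H^2(\Oc_v,K_v;\Cc)$ along $P_v$ therefore lies in $\partial\H^1(K_v,\Cc)$. Applying $\alpha_*$ gives $\partial A(P_v)=0$. So $A(P_v)$ comes from $\H^3(\Oc_v,\QZ(2))=0$.

By Steps 3 and 4, $A$ defines an element of $\Bs_S(X)$. By \eqref{eq:sum} and Step 4, the family $(P_v)$ is not orthogonal to it. This is a contradiction.
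\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{sub:proofA}

Let $\Gc$ be the gerbe of $X$ with its band divided by the unipotent radical. It has a tautological object over $X$. We must find an object of $\Gc(K)$ that is isomorphic to $P_v$ for each $v\in S$.

\begin{proof}[Proof of Theorem \ref{A}(i)]
Let $H$ be a $K$-group representing the band, $Z$ its centre, and $\rho:G\to H$ the simply connected cover of $H^{\sss}$. Then $H=\rho(G)Z$ and $H/Z=G^{\ad}$. Put $\Cc=[Z(G)\to Z]$.

Let $\eta\in\H^2(K,Z)$ be the class of $\Gc$. Over $X$ it comes from $\H^1(X,G^{\ad})$, hence from $\H^2(X,Z(G))$. So its image in $\H^2(K,\Cc)$ lifts to $\H^2(K,X;\Cc)$. By Proposition \ref{prop:ab} this image is zero, that is, $\eta$ comes from $\H^2(K,Z(G))$. By Theorem \ref{C}(ii), $\eta$ comes from $\H^1(K,G^{\ad})$. Thus $\Gc$ is neutral and $X(K)\neq\varnothing$.

Replacing $H$ by an inner form, we may now assume that $\Gc$ is the gerbe of $H$-torsors. Let $\xi\in\H^1(X,H)$ be the tautological class. We use Borovoi's abelianization map $\ab:\H^1(-,H)\to\H^1(-,\Cc)$, which is defined over any base in \cite{GA12}. Over a field, it sends a cocycle $h_\sigma=\rho(g_\sigma)z_\sigma$, with $g_\sigma\in G$ and $z_\sigma\in Z$, to the hypercocycle $(dg,z)$. Two classes have the same image if and only if one is obtained from the other by a torsor under the corresponding twist of $G$.

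Proposition \ref{prop:ab}, applied to $\Theta=\partial\ab(\xi)$, gives $c\in\H^1(K,\Cc)$ which localizes to $\ab(\xi(P_v))$ for all $v\in S$. Represent $c$ by a pair $(a,z)$, where $a$ is a $2$-cocycle in $Z(G)$. By Theorem \ref{C}(ii), $a=dg$ for some cochain $g$ with values in $G$. Then $h=\rho(g)z$ is a cocycle with $\ab(h)=c$. After twisting by $h$, each class $\xi(P_v)$ with $v\in S$ comes from $\H^1(K_v,{}_hG)$. By Theorem \ref{C}(i), these classes come from a single element of $\H^1(K,{}_hG)$. Its image is the required object.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Let $\Gc'$ be the gerbe obtained from $\Gc$ by dividing the band by $\ol H^{\sss}$. Write $\Gc'=[Y/\SL_m]$; the stabilizers of $Y$ are of multiplicative type. The variety $W=X\times_{\Gc'}Y$ is an $\SL_m$-torsor over $X$. Lift each $P_v$ to $W$, and let $Q_v$ be its image in $Y$.

The varieties $W$ and $X$ are stably birational. So an unramified class in $\Bs_S(Y)$ pulls back to a class on $W$ that comes from an unramified class in $\Bs_S(X)$. Hence $(Q_v)$ is orthogonal to all such classes. By Linh's theorems \cite[\S3.1, \S3.2]{Lin24}, there is $Q\in Y(K)$ in the orbit of $Q_v$ for every $v\in S$.

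The fibre of $\Gc\to\Gc'$ over $Q$ is a gerbe banded by $\ol H^{\sss}$, and the $P_v$ with $v\in S$ lift to it. Theorem \ref{C} provides an object of this fibre over $K$ with these localizations.
\end{proof}

\begin{ex}\label{ex:ram}
Unramified classes do not suffice in Theorem \ref{A}(i). Let $\Omega$ be a Tate elliptic curve. It has a connected double cover that splits at every closed point. By Poitou--Tate duality \cite[\S1.5]{Lin24}, some non-zero class in $\H^3(K,\Z/2)$ dies over every $K_v$. By (F4) this class is a symbol $(d,a,b)$.

Put $L=K(\sqrt d)$ and $H=(\Res_{L/K}\Sp_4)/\mu_2$. The centre of $H$ is $\mu_2$. Let $X$ be a homogeneous space whose gerbe has band $H$ and class $(a,b)$. If $X$ has a point over a field $F$, then $(a,b)_F$ is a corestriction from $L\otimes F$, so $(d,a,b)_F=0$. In particular $X(K)=\varnothing$.

Conversely, suppose $(d,a,b)_F=0$. Then $d$ is a reduced norm of $(a,b)_F$. So we can write $(a,b)_F=(a',b')$ with $(d,a')=0$. This class is the corestriction of a quaternion algebra over $L\otimes F$, hence $X(F)\ne\varnothing$.

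It follows that there is a rational map to $X$ from the Pfister quadric of $(d,a,b)$. This quadric is rational over each $K_v$, and its unramified classes of degree $3$ are constant \cite{KRS98}. So $X$ has a family of local points orthogonal to all unramified classes.
\end{ex}

\section{Counterexamples for the other types}\label{sec:counter}

We prove Theorem \ref{B} in three steps. We first construct gerbes that are not neutral over a large overfield. We then remove the obstruction by a finite extension inside that overfield. Finally we pass from existence to approximation.

Put $m=n+1$ for $\Delta=A_n$, $m=4$ for type $D$ of odd rank, and $m=2$ otherwise. Let $K_1=K(\mu_{m^2})$. Let $G$ be the split simply connected $K_1$-group of type $\Delta$. Its centre $Z$ is $\mu_m$, or $\mu_2\times\mu_2$ if $\Delta=D_4$.

\subsection{Non-neutral gerbes}

\begin{prop}\label{prop:nonneutral}
There are a local ring $B$ of a regular model of $K_1$, at a point of the special fibre, and a class $z\in\H^2(K_1,Z)$ with the following properties. Each coordinate of $z$ is a sum of symbols. The gerbe with band $G$ and class $z$ is not neutral over the fraction field $\mathbf F$ of the $p$-adic completion of $B$.
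\end{prop}
\begin{proof}
\emph{Case $\Delta\ne D_4$.} We use algebras of the kind constructed by Jacob and Tignol \cite[Appendix]{Sal97}. Let $B$ be the local ring at a generic point of the special fibre. Let $\pi$ be a uniformizer and $\kappa$ the residue field, which is a global field. Choose a character $\chi$ of order $m$ over $\kappa$. Choose $\alpha_0\in\Br\kappa$ with invariants $\pm1/m$ at two places that split completely in $\kappa(\chi)$, and zero elsewhere.

The class $\alpha_0$ is cyclic of degree $m$. So $\alpha_0+(\chi,\pi)$ is a sum of two symbols over $\mathbf F$. Approximating their entries in $K_1$, we obtain $z$. By (F5), $z$ has index $m^2$ over $\mathbf F$, and $2z$ has index $4$ if $m=4$. But a Tits class has index dividing $m$ in type $A_{m-1}$, and dividing $2n$ in type $C_n$. In type $D_n$ with $n$ odd, twice a Tits class has index dividing $2n$. So $z$ is not a Tits class over $\mathbf F$.

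\emph{Case $\Delta=D_4$.} Here $p\ne2$ and $-1$ is a square. Let $B$ be the local ring at a crossing $P$ of two components $s=0$ and $t=0$. Let $F_s$, $F_t$ be their function fields, and let $E_s$, $E_t$ be the completions of $K_1$ along them. Let $R$ be the completion of $B$ at its maximal ideal. The field $\mathbf F$ embeds compatibly in $E_s$, $E_t$ and $\Frac R$.

Let $u\in B^\times$ be a non-square at $P$, and put $Q=(u,s)$. Over $F_t$, the algebra $Q$ is non-split at $P$, hence also at some other place $P'$. By weak approximation in $F_t$ and $F_s$, we can choose $w\in1+sB$ and $w_1,w_2\in1+tB$ such that
\begin{itemize}
\item $sw$ is a square at $P'$, so that $F_t(\sqrt{sw})$ does not split $Q$;
\item $(w_1,w_2)$ is non-split at a place of $F_s$ that splits completely in $F_s(\sqrt u,\sqrt t)$.
\end{itemize}
Put $C=(sw,t)+(w_1,w_2)$ and $z=(C,C+Q)$. Then $C$ becomes $(s,t)$ over $\Frac R$, becomes $(sw,t)$ over $E_t$, and becomes $(s,t)+(w_1,w_2)$ over $E_s$.

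Suppose that the gerbe is neutral over $\mathbf F$. Then there is a skew-hermitian form $h=\langle x_1,\dots,x_4\rangle$ over $Q_{\mathbf F}$ with trivial discriminant and Clifford components $C$ and $C+Q$. Write $\prod\Nrd(x_\nu)=f^2$ and put
\[
\omega=(f)\cup[Q]\in\H^3(\mathbf F,\Z/2).
\]
A change of basis multiplies $\pm f$ by a reduced norm, so it does not alter $\omega$. This invariant appears in \cite{QT15}; compare \cite{Mer02}. We compute its residues at the height one primes of $R$.

Let $E$ be either $E_t$ or the completion of $\Frac R$ at a prime other than $(s)$ and $(t)$. Then $Q$ is unramified over $E$, with reduction $\ol Q$. We claim that $\omega$ has zero residue. This is clear if $\ol Q$ is split. Otherwise write $h=h_0\perp\pi h_1$, with $h_0$ and $h_1$ unimodular and $\pi$ a uniformizer. The valuation of $f$ is then the rank of $h_1$. The residue of $C$ is the discriminant of $\ol h_1$, and also that of $\ol h_0$; this can be checked over the function field of the conic of $\ol Q$. If the rank of $h_1$ were odd, one of these two forms would have rank one. The residue of $C$ would then define a quadratic subfield of $\ol Q$. But this residue is trivial, or equals $sw$ when $E=E_t$. So the valuation of $f$ is even, which proves the claim.

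Now work over $E_s$. Write $Q=E'\oplus jE'$, with $E'=E_s(\sqrt u)$ and $j^2=s$. Each $x_\nu$ has valuation in $\Z$ or in $\frac12+\Z$. The number of entries of the second kind is even, because $\prod\Nrd(x_\nu)$ is a square.

Over $E'$, the form $h$ corresponds to an $8$-dimensional quadratic form $q$ with Clifford invariant $C$. This invariant has index $4$ by (F5), so the anisotropic part of $q$ has dimension at least $6$. An entry of the first kind satisfies $x_\nu^2\in uE_s^{\times2}$, and contributes a hyperbolic plane to $q$. Hence all four entries are of the second kind.

After rescaling the basis, $x_\nu=\lambda_\nu\sqrt u+jy_\nu$, where $y_\nu$ is a unit of $E'$ and $s$ divides $\lambda_\nu$. Taking the $j$-component of $h$ gives
\[
q\cong\langle y_1,\dots,y_4\rangle\perp-s\langle\ol y_1,\dots,\ol y_4\rangle,
\]
where the bar denotes conjugation in $E'/E_s$. The residue of $C$ is $t$, so $\prod y_\nu=ty^2$ for some $y\in E'$. Up to squares, $f$ is therefore $tN_{E'/E_s}(y)$. So $\omega=(t,u,s)$ over $E_s$. Its residue at the prime $(s)$ of $R$ is $(t,u)$, which is the non-zero $2$-torsion Brauer class of the local field $\Frac(R/s)$.

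Thus $\omega$ has exactly one non-zero residue on $R$. This contradicts Kato's reciprocity law \cite[Proposition 1.7]{Kat86}, by which the invariants of these residues add up to zero.
\end{proof}

\subsection{Removing the obstruction}

\begin{lm}\label{lm:kill}
Let $X$ be a homogeneous space of $\SL_{n,K_1}$ with geometric stabilizer $\ol G$. There is a finite extension $K'/K_1$ inside $\mathbf F$ such that $Y=\Res_{K'/K}X_{K'}$ has an unobstructed family of local points.
\end{lm}
\begin{proof}
Over $\mathbb C$, the quotient of $\SL_n$ by $G$ is $2$-connected, and its third homotopy group is $\Z/d$, where $d$ is the Dynkin index of the embedding. So $\H^i(\ol X,\QZ(2))$ vanishes for $i=1,2$, and $V=\H^3(\ol X,\QZ(2))$ has order $d$. For every finite extension $K'/K_1$, the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq:HS}
\H^3(K',\QZ(2))\to\H^3(X_{K'},\QZ(2))\to\H^0(K',V)\to0 .
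\end{equation}

Take a non-constant $g\in B$, and put $f=1+cg$ with $c\in\Z_p$ small and general. Then $f$ is a $d$-th power in $\mathbf F$, and it has a simple zero at a closed point where $V$ is unramified. The field $K'=K_1(f^{1/d})\subseteq\mathbf F$ has degree $d$ over $K_1$ and is totally ramified at that point. Hence $\H^0(K',V)=\H^0(K_1,V)$.

By Proposition \ref{prop:exist}(i), $X$ has a point $P_v$ at every place $v$ of the curve of $K_1$. By (F1) and Hensel's lemma, we can take $P_v$ integral for almost all $v$. By \eqref{eq:HS}, any $A'\in\H^3(X_{K'},\QZ(2))$ is the sum of a constant class and the restriction of some $A\in\H^3(X,\QZ(2))$. Moreover $dA$ is constant. Summing over the places $w$ of the curve of $K'$, we get
\[
\sum_v\sum_{w\mid v}A'(P_v)_w=d\sum_vA(P_v)=0,
\]
and almost all terms vanish.

View $(P_v)$ as a family of local points of $Y$. Since $\ol Y$ is a product of conjugates of $\ol X$, the Galois module $\H^3(\ol Y,\QZ(2))$ is induced from $V$. So, modulo constants, every class in $\H^3(Y,\QZ(2))$ is the corestriction of the pull-back of some $A'$ along $Y_{K'}\to X_{K'}$. Our family is therefore orthogonal to $\H^3(Y,\QZ(2))$.

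Finally, this group maps onto $\Hs(Y)$. By the Bloch--Ogus spectral sequence, the cokernel embeds in $\CH^2(Y)\otimes\QZ$, so it suffices to see that $\CH^2(\ol Y)$ is torsion. The group $\CH^2(\ol Y)_\Q$ is a quotient of $\CH^2$ of the classifying space of the stabilizer, tensored with $\Q$. The latter has one generator for each simple factor, namely the second Chern class of its given representation in $\SL_n$. These classes vanish on $\ol Y$.
\end{proof}

\subsection{End of the proof of Theorem \ref{B}}

The varieties below are homogeneous under Weil restrictions of products of special linear groups. Embed such a group in some $\SL_{N,K}$ and induce. This gives a homogeneous space of $\SL_{N,K}$ that contains the given variety and has the same gerbe. The failures we construct are unaffected, and unobstructed families stay unobstructed.

\begin{proof}[Proof of Theorem \ref{B}(i)]
Apply Lemma \ref{lm:kill} to a homogeneous space $X$ whose gerbe is that of Proposition \ref{prop:nonneutral}. Then $Y(K)=X(K')\subseteq X(\mathbf F)=\varnothing$.
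\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Let $(a,b)_m$ be one of the symbols occurring in $z$, and put $L=K_1[x,y]/(x^m-a,y^m-b)$. This is a Galois algebra with group $(\Z/m)^2$, and it splits $(a,b)_{m^2}$. Consider the isogeny from its norm one torus $T_L$,
\[
1\to\mu_{m^2}\to T_L\to(\Res_{L/K_1}\Gm)/\Gm\to1 .
\]
Its coboundary identifies $\H^1$ of the last torus with $\Br(L/K_1)$. Take the product of these sequences over all the symbols. Push it out along the surjection $\prod\mu_{m^2}\to Z$ that sends each factor, by the $m$-th power, to the relevant coordinate. We obtain an isogeny of tori
\[
1\to Z\to\widetilde M\to M\to1,
\]
with coboundary $\delta$. Since $m(a,b)_{m^2}=(a,b)_m$, the class $z$ lies in $\delta\H^1(K_1,M)$.

For every finite extension $K'/K_1$, the group $\delta\H^1(K',M)$ is finite. Indeed, at a place where $L$ is unramified, the residue of a class $\beta\in\Br(L\otimes K'/K')$ is a character of a subgroup of $(\Z/m)^2$. So $m\beta$ is unramified on a fixed open subset $U'$ of the curve of $K'$, and $\Br(U')[m]$ is finite.

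Let $H=(G\times\widetilde M)/Z$. It is connected reductive, with derived group $G$ and $H/G=M$. Choose embeddings $H\subset\SL_n$ and $M\subset\SL_{n'}$, and consider the projection
\[
X'=H\backslash(\SL_n\times\SL_{n'})\longrightarrow M\backslash\SL_{n'} .
\]
Its fibre over a rational point with class $\xi\in\H^1(K_1,M)$ is a homogeneous space of $\SL_n$, whose gerbe has band $G$ and class $\delta\xi$, up to a fixed sign. Let $X$ be a fibre for which this class is $z$, and let $K'$ be given by Lemma \ref{lm:kill}. The unobstructed family on $Y=\Res_{K'/K}X_{K'}$ gives one on $Y'=\Res_{K'/K}X'_{K'}$. Clearly $Y'(K)\ne\varnothing$.

By Lichtenbaum's theorem, there is a finite set $S$ such that localization at the places above $S$ is injective on the finite group $\delta\H^1(K',M)$. Suppose that a point of $Y'(K)=X'(K')$ is close enough to our family at $S$. Its class $\xi'\in\H^1(K',M)$ agrees with $\xi$ at the places above $S$, so $\delta\xi'=\delta\xi$. The fibre containing this point then has a neutral gerbe of class $z$ over $K'\subseteq\mathbf F$. This contradicts Proposition \ref{prop:nonneutral}.
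\end{proof}

\end{document}
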